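\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\def\eqn#1{eq.~(\ref{#1})}
\def\tab#1{table~\ref{#1}}
\def\NeqFour{{{\cal N}=4}}
\def\pol{\varepsilon}
\def\YMS{YM$+\phi^3$}

\begin{document}

\title{An All-Loop Double Copy for Gauge Theory Coupled to\\ Any Number of External Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bern, Carrasco and Johansson conjectured that gauge-theory loop
amplitudes admit numerators obeying the Jacobi identities of color.  We
prove this for Yang-Mills theory coupled to a bi-adjoint cubic scalar,
at the highest power of the scalar self-coupling, for every loop order,
any number of external gluons and at least two external scalars.  The
previous all-loop result allowed a single gluon.  The proof uses a
gauge in which all contractions between polarizations vanish.  The
numerators are explicit, have Feynman power counting, and satisfy the
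duality off shell.  Their double copy gives all-loop
Yang-Mills-Einstein integrands with any number of gravitons, at leading
order in the gravitational coupling.  Gluon loops in the first copy are
not covered.
\end{abstract}

\maketitle

Gravitons scatter as if each were a pair of gluons.  At tree level this
is the content of the Kawai-Lewellen-Tye relations~\cite{KLT}, and of
the duality between color and kinematics found by Bern, Carrasco and
Johansson (BCJ)~\cite{BCJ}.  In ref.~\cite{BCJLoop} these authors
conjectured that the duality survives at loop level in every theory
whose trees have it, and confirmed this for the three-loop four-point
amplitude of $\NeqFour$ super-Yang-Mills (sYM) theory.

Most later evidence has been gathered one amplitude at a time.  In
$\NeqFour$ sYM theory it now reaches four loops at four
points~\cite{FourLoop}, three loops at five points and two loops at six
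points~\cite{Recent}.  In pure Yang-Mills theory, numerators that are
polynomials in Lorentz products of momenta and polarizations are known
not to exist at two loops and four points~\cite{EMP}, or at one loop
and six points~\cite{Sung}.  Results valid at all loop orders are
scarce.  They include Chern-Simons theory and certain two-dimensional
scalar theories~\cite{OffShell}, and a general construction in which
the duality holds up to counterterms~\cite{Borsten}.

To state the conjecture, write an $L$-loop amplitude of adjoint
particles as a sum over diagrams $\Gamma$ with cubic vertices,
\begin{equation}
{\cal A}=\sum_\Gamma\int\prod_{l=1}^L\frac{d^D\ell_l}{(2\pi)^D}\,
\frac{1}{S_\Gamma}\,\frac{N_\Gamma\,c_\Gamma}{\prod_{\alpha}p_\alpha^2}\,.
\label{Gauge}
\end{equation}
Here $S_\Gamma$ is the symmetry factor, $c_\Gamma$ the color factor and
$N_\Gamma$ the numerator, and $\alpha$ labels the internal lines.  We
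suppress couplings and overall conventional constants.  All fields are
massless and we use dimensional regularization, so tadpoles and
corrections on external legs are omitted from the sum.  The duality
asks that $N_\Gamma$ be antisymmetric at each vertex, as $c_\Gamma$ is,
and that
\begin{equation}
c_{\Gamma_1}=c_{\Gamma_2}-c_{\Gamma_3}\;\Rightarrow\;
N_{\Gamma_1}=N_{\Gamma_2}-N_{\Gamma_3}
\label{Duality}
\end{equation}
for every Jacobi triple, with the internal momenta off shell.  The
double copy with a second gauge theory, whose numerators $\tilde
N_\Gamma$ need not obey the duality~\cite{BCJLoop,Square}, is
\begin{equation}
{\cal M}=\sum_\Gamma\int\prod_{l=1}^L\frac{d^D\ell_l}{(2\pi)^D}\,
\frac{1}{S_\Gamma}\,\frac{N_\Gamma\,\tilde N_\Gamma}{\prod_{\alpha}p_\alpha^2}\,.
\label{Gravity}
\end{equation}

We take the first copy to be \YMS\ theory~\cite{YME},
\begin{align}
{\cal L}={}&-\frac14F^a_{\mu\nu}F^{a\mu\nu}+\frac12(D_\mu\phi^A)^a(D^\mu\phi^A)^a
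\nonumber\\
&-\frac{g^2}{4}f^{abe}f^{ecd}\phi^{Aa}\phi^{Bb}\phi^{Ac}\phi^{Bd}\nonumber\\
&+\frac{g\lambda}{3!}\hat f^{ABC}f^{abc}\phi^{Aa}\phi^{Bb}\phi^{Cc}\,,
\end{align}
where the $\hat f^{ABC}$ are structure constants of a flavor group.
Its tree-level double copy with (super-)Yang-Mills theory is
Yang-Mills-Einstein (YME) (super)gravity, including the dilaton and
antisymmetric tensor~\cite{YME,CGJR}.  Gluons become gravitons, scalars
become gluons, and the YME gauge coupling is $g_s\propto\kappa\lambda$,
where $\kappa$ is the gravitational coupling.  The highest power of
$\lambda$ in an amplitude therefore gives the leading order in
$\kappa$.  At this order, duality-satisfying numerators are known for
any number of gluons at tree level~\cite{Expansion}.  At one loop there
are forward-limit formulas~\cite{Forward}, and explicit numerators on
ordinary propagators for up to three gluons~\cite{Du}.  Chiodaroli,
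G\"unaydin, Johansson and Roiban solved the case of one gluon at all
loop orders~\cite{CGJR}.  To our knowledge, no all-loop solution with
two or more gluons of general polarization has been given.

In this Letter we give one for any number of gluons.  Let ${\cal A}$ be
the coefficient of $\lambda^{m+2L-2}$ in the $L$-loop amplitude of
$m\geq2$ scalars and $n$ gluons, the gluons having momenta $k_i$ and
arbitrary transverse polarizations $\pol_i$.  We prove that {\it for
all $L$, $m$ and $n$, and with full color dependence, ${\cal A}$ has a
representation (\ref{Gauge}) that satisfies the duality (\ref{Duality})
off shell and reproduces all unitarity cuts.}  The numerators are given
by eqs.~(\ref{Numerator}) and (\ref{Tensor}) below.  They contain $n$
auxiliary vectors $w_i$, which can be chosen in two ways.  With the
first choice the numerators are polynomials, and the $w_i$ lie in the
regulating dimensions.  With the second, available for generic momenta
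when $n\leq D$, the numerators are Lorentz covariant and their only
denominators are powers of $\det(k_i\cdot k_j)$.

Two ingredients come from earlier tree-level work.  One is that the
part of the cubic vertex without contractions $\pol_i\cdot\pol_j$ is
the Lie bracket of divergence-free vector fields~\cite{Diffeo}.  The
other, due to Fu, Du and Feng~\cite{FDF}, is to remove
duality-violating terms by taking linear combinations of gauge choices.
Our new step is an explicit combination that removes every contraction
$\pol_i\cdot\pol_j$ at once.  Since it involves only the external
gluons, the same combination works at every loop order.

We begin by identifying the Feynman diagrams in ${\cal A}$.  Suppose
the scalar lines of a diagram form a graph with $C$ connected
components, $L'$ loops, $V_3$ cubic vertices and $V_4$ quartic
vertices.  Euler's formula gives
\begin{equation}
V_3+2V_4=m+2L'-2C\,.
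\end{equation}
As $L'\leq L$ and $C\geq1$, the power of $\lambda$ is at most $m+2L-2$,
with equality only if $V_4=0$, $C=1$ and $L'=L$.  The diagrams of
${\cal A}$ thus consist of a connected $L$-loop $\phi^3$ skeleton,
planar or not, with gluon trees attached to it.  We call these trees
branches.  Conversely, any cubic diagram $\Gamma$ has a unique such
decomposition.  Its branches are the maximal subtrees, each joined to
the rest by one line, whose external legs are all gluons.

Now take any vectors $v_1,\ldots,v_n$ with $v_i\cdot k_i=0$.  To each
gluon line assign its momentum $K$, flowing toward the skeleton, and a
vector $u$.  On external leg $i$ set $u=v_i$.  Where two gluon lines
merge, give the outgoing line the vector
\begin{equation}
[u_1,u_2]=2(u_2\cdot K_1)\,u_1-2(u_1\cdot K_2)\,u_2\,.
\label{Bracket}
\end{equation}
If $u_1\cdot K_1=u_2\cdot K_2=0$ then $[u_1,u_2]\cdot(K_1+K_2)=0$, so
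$u\cdot K=0$ on every gluon line.  Define
\begin{equation}
N_\Gamma(v_1\otimes\cdots\otimes v_n)=\hat c_\Gamma
\prod_{{\rm branches}\ b}2\,u_b\cdot p_b\,.
\label{Numerator}
\end{equation}
Here $\hat c_\Gamma$ is the flavor factor of the skeleton and $u_b$ is
the vector at the root of branch $b$.  The momentum $p_b$ flows into
the vertex where $b$ is attached, along the scalar line that precedes
$b$ in the cyclic order used for $c_\Gamma$.  By linearity
\eqn{Numerator} defines $N_\Gamma(T)$ for any tensor $T$ with $n$ slots
that is transverse to $k_i$ in slot $i$.

These numerators satisfy the duality for every such $T$.  It is enough
to check this for a product of vectors.  The numerators depend only on
the momenta of the lines, so they are insensitive to the choice of loop
variables.  They are antisymmetric at each vertex.  For a vertex
joining a branch to the skeleton this holds because the two incoming
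scalar momenta sum to $-K$, and $u\cdot K=0$.

The three diagrams of a Jacobi triple differ only in how four lines are
joined, and all factors away from the junction are common.  There are
four cases.  If all four lines are scalars, \eqn{Duality} is the Jacobi
identity of $\hat f^{ABC}$.  If one is a branch, it is attached in turn
to three scalar lines with incoming momenta $p_1,p_2,p_3$, and the
identity reads
\begin{equation}
2u\cdot(p_1+p_2+p_3)=-2u\cdot K=0\,.
\end{equation}
If two are branches, it reads
\begin{equation}
4(u_1\cdot p)\,u_2\cdot(p+K_1)-(1\leftrightarrow2)=2\,[u_1,u_2]\cdot p\,,
\end{equation}
which follows from \eqn{Bracket}.  If all four are gluons, it is the
Jacobi identity of \eqn{Bracket}, which up to a constant is the
commutator of the vector fields $e^{iK\cdot x}u\cdot\partial$.  No
internal line was put on shell in any of the four cases.

We next compare with the Feynman rules, used in Feynman gauge with
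polarizations $v_i$.  In the normalization above, the three-gluon
vertex turns two currents into
\begin{multline}
u_2\cdot(2K_1+K_2)\,u_1-u_1\cdot(2K_2+K_1)\,u_2\\
-(u_1\cdot u_2)(K_1-K_2)\,,
\label{Vertex}
\end{multline}
and a current couples to a scalar line through $u\cdot(2p+K)$.  Every
term of the four-gluon vertex, acting on three currents, contains a
product $u_1\cdot u_2$ of two of them.  So does the two-gluon
two-scalar vertex.  Work modulo terms with a factor $v_i\cdot v_j$,
$i\neq j$, and proceed from the external legs inward.  If the currents
entering a vertex are the vectors $u$ defined above, they are
transverse and are linear combinations of the $v_i$.  Their products
$u_1\cdot u_2$ then drop out.  Hence the quartic vertices do not
contribute, and \eqn{Vertex} reduces to \eqn{Bracket}.  By induction
the Feynman integrand equals that of \eqn{Gauge} with the numerators
(\ref{Numerator}), up to terms containing some $v_i\cdot v_j$.  The
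same holds for the product of color-ordered trees in any cut.

Call $T$ traceless if contracting any two of its slots gives zero.  The
leftover terms are multilinear in the $v_i$, so they vanish on a
traceless $T$.  Call a tensor pure gauge if it is a linear combination
of products of transverse vectors, each having $k_l$ in some slot $l$.
By the on-shell Ward identity, which holds at each order in $\lambda$,
the amplitude vanishes on a pure-gauge tensor.  So does every cut,
since the tree containing gluon $l$ vanishes.  Our claim therefore
follows once we find a traceless $T$ that differs from
$\pol_1\otimes\cdots\otimes\pol_n$ by a pure-gauge tensor.

To construct it, suppose for the moment that we have vectors $w_i$
such that, for all $i$ and $j$,
\begin{equation}
w_i\cdot k_j=\delta_{ij}\,,\qquad w_i\cdot\pol_j=w_i\cdot w_j=0\,.
\label{Dual}
\end{equation}
Let $X$ be a tensor with one slot for each gluon in a set $S$.  Call
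$X$ standard if it is a linear combination of products in which each
slot $l$ holds $\pol_l$, $k_l$, or some $w_j$ with $j\neq l$.  Standard
tensors are transverse.  Write $v^{(h)}$ for the vector $v$ placed in
slot $h$, and $(v\cdot X)_j$ for $X$ contracted with $v$ in slot $j$.
For $h\notin S$, and $v$ equal to $\pol_h$ or $k_h$, we add a slot by
the rule
\begin{equation}
E_h(v)X=v^{(h)}X-\sum_{j\in S}w_j^{(h)}\,E_j(k_j)\,(v\cdot X)_j\,.
\label{Recursion}
\end{equation}
The recursion terminates because $(v\cdot X)_j$ has one slot fewer than
$X$.  If $X$ is standard and traceless, then (i) $E_h(v)X$ is standard,
(ii) it differs from $v^{(h)}X$ by a pure-gauge tensor, and (iii) it is
traceless.

We prove this by induction on the size of $S$.  For empty $S$ there is
nothing to show.  Otherwise let $Y_j=(v\cdot X)_j$, which is standard
and traceless, so that the three properties hold for $E_j(k_j)Y_j$.
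Property (i) follows because slot $h$ holds either $v$ or a $w_j$ with
$j\neq h$.  Property (ii) follows because $E_j(k_j)Y_j$ differs by a
pure-gauge tensor from $k_j^{(j)}Y_j$, which is itself pure gauge.

For property (iii), a contraction of two slots in $S$ vanishes on each
term of \eqn{Recursion} separately.  It remains to contract slot $h$
with a slot $l\in S$.  The first term gives $Y_l$.  In the $j$th term
of the sum we must contract $w_j$ into slot $l$ of $E_j(k_j)Y_j$.  For
$l\neq j$ this gives zero, since by \eqn{Dual} $w_j$ is orthogonal to
everything a standard tensor can hold in slot $l$.  For $l=j$, note
from \eqn{Recursion} that slot $j$ of $E_j(k_j)Y_j$ holds $k_j$ in the
leading term $k_j^{(j)}Y_j$ and some $w$ in all other terms.  The
contraction therefore gives $Y_j$.  The total is $Y_l-Y_l=0$, which
completes the induction.

Applying the rule $n$ times, starting from the number $1$, we obtain
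the required tensor,
\begin{equation}
T=E_n(\pol_n)\cdots E_2(\pol_2)\,E_1(\pol_1)\,1\,.
\label{Tensor}
\end{equation}
Its coefficients are polynomials in Lorentz products of the $\pol_i$
and $k_i$.  Averaging over the order in which the gluons are added
preserves both required properties and makes Bose symmetry manifest.

\begin{table*}
\caption{The traceless tensor (\ref{Tensor}) for up to three gluons.
We write $(v_1,\ldots,v_n)$ for $v_1\otimes\cdots\otimes v_n$, with
$e_{ij}=\pol_i\cdot\pol_j$ and $\tau_{ij}=\pol_i\cdot k_j$.  Inserting
an entry in \eqn{Numerator} gives duality-satisfying numerators for
every number of loops and external scalars.  The first row reproduces
ref.~\cite{CGJR}.\label{TensorTable}}
\vskip .3cm
\begin{tabular}{||c|c||}
\hline
$n$ & $T$\\
\hline\hline
1 & $(\pol_1)$\\
\hline
2 & $(\pol_1,\pol_2)-e_{12}\,(k_1,w_1)$\\
\hline
3 & $(\pol_1,\pol_2,\pol_3)-e_{12}\,(k_1,w_1,\pol_3)-e_{13}\,(k_1,\pol_2,w_1)-e_{23}\,(\pol_1,k_2,w_2)$\\
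  & $\;+\,e_{12}\tau_{31}\,(k_1,w_1,w_1)+e_{23}\tau_{12}\,(k_1,w_1,w_2)
      +(e_{13}\tau_{21}-e_{12}\tau_{31})\,(w_2,k_2,w_1)\;$\\
\hline
\end{tabular}
\end{table*}

It remains to supply the vectors (\ref{Dual}).  A dimensionally
regularized integral is defined for external vectors spanning any
finite number of dimensions, and depends only on their Lorentz
products~\cite{Collins}.  The integrand of ${\cal A}$ has no explicit
dependence on the dimension, since it contains no closed loop of
Lorentz indices.  We may therefore add extra components to the external
vectors, provided their Lorentz products do not change.  Let
$a_i,\bar a_i$ be a complex null basis of $2n$ extra dimensions,
orthogonal to all external vectors, with $a_i\cdot\bar a_j=\delta_{ij}$
and $a_i\cdot a_j=\bar a_i\cdot\bar a_j=0$.  Our first choice is
\begin{equation}
k_i\to k_i+a_i\,,\qquad w_i=\bar a_i\,,
\label{First}
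\end{equation}
with $\frac1m\sum_i a_i$ subtracted from each external scalar momentum.
Momentum is conserved, all Lorentz products of external momenta and
polarizations are unchanged, and \eqn{Dual} holds.  This works for any
$n$, even with four-dimensional external states, and completes the
proof.  Related uses of auxiliary momenta and enlarged spacetimes
appear at tree level in refs.~\cite{CheungMangan,Mansfield}.

The second choice leaves the momenta alone.  Suppose that
$G_{ij}=k_i\cdot k_j$ is invertible, and let
$w_i^0=\sum_j(G^{-1})_{ij}k_j$.  With another null basis $b_i,\bar b_i$,
orthogonal to the first, set
\begin{align}
\pol_i&\to\pol_i+a_i\,,\label{Second}\\
w_i&=w_i^0+b_i-\sum_j\Big[(w_i^0\cdot\pol_j)\,\bar a_j
+\tfrac12(w_i^0\cdot w_j^0)\,\bar b_j\Big].\nonumber
\end{align}
Again \eqn{Dual} holds and the amplitude is unchanged.  In
\eqn{Numerator} every slot of $T$ is contracted with a momentum, so the
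extra components drop out.  The net effect is to replace $w_i$ by
$w_i^0$ after evaluating \eqn{Tensor}.  (For $n=1$ no $w_i$ is needed.)

The first few tensors are listed in \tab{TensorTable}.  To see how the
discarded quartic vertices return, consider two gluons attached to a
scalar line at tree level.  Let the incoming scalar momentum be $p$,
and set $d_i=(p+k_i)^2$.  The two orderings have numerators
\begin{align}
N_{12}&=4(\pol_1\cdot p)\,\pol_2\cdot(p+k_1)-2e_{12}\,d_1\,(w_1\cdot p+1)\,,\nonumber\\
N_{21}&=4(\pol_2\cdot p)\,\pol_1\cdot(p+k_2)+2e_{12}\,d_2\,(w_1\cdot p)\,,
\end{align}
where $e_{12}=\pol_1\cdot\pol_2$.  In the abelian combination
$N_{12}/d_1+N_{21}/d_2$ the dependence on $w_1$ cancels, leaving the
usual contact term $-2e_{12}$.  In effect $w_1\cdot p$ records whether
the momentum of gluon 1 flows through a given line.  Tree-level
formulas~\cite{Expansion} encode this in an ordering of the gluons
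along a line.  A multiloop diagram has no such ordering, but
$w_1\cdot p$ is defined on all of its lines.

We now turn to gravity.  Let $\tilde N_\Gamma$ be any numerators that
reproduce the color-ordered cuts of the $(m+n)$-point $L$-loop
amplitude of (super-)Yang-Mills theory.  Then \eqn{Gravity}, with
$N_\Gamma=N_\Gamma(T)$, is the YME amplitude of $m$ gluons and $n$
gravitons at order $\kappa^ng_s^{m+2L-2}$.  By the unitarity
method~\cite{Unitarity} it suffices to check the $D$-dimensional cuts
into trees, and we follow the argument of ref.~\cite{Square}.  Within
each tree of a cut the $N_\Gamma$ obey the Jacobi identities, so they
can be expanded in a half-ladder basis just as color factors
can~\cite{DDM}.  The cut of \eqn{Gravity} thus depends on the $\tilde
N_\Gamma$ only through the color-ordered cuts of the second theory.  On
this cut we may then replace the $\tilde N_\Gamma$ by state sums of
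products of duality-satisfying tree numerators.  By the same reasoning
the result depends on the $N_\Gamma$ only through their color-ordered
cuts, which we showed to be products of \YMS\ trees with polarizations
$\pol_i$.  The cut is therefore a state sum of products of tree-level
double copies, and these are the YME trees~\cite{YME,CGJR}.  Cuts
through graviton lines carry fewer powers of $\lambda$ and do not
contribute at this order.

For pure Yang-Mills theory the second integrand exists in any
dimension, so \eqn{First} gives this result for every $n$.  For
$\NeqFour$ sYM theory, which extends only to ten dimensions,
\eqn{Second} gives it for up to ten gravitons with generic
ten-dimensional momenta.  In either case no ansatz has to be solved.
The second copy may contain arbitrary gluon loops, and replacing its
color factors by $N_\Gamma(T)$ adds at most $n$ powers of loop
momentum, however large $L$ is.

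Our argument does not establish the conjecture for pure Yang-Mills or
$\NeqFour$ sYM theory, nor at lower powers of $\lambda$.  When gluons
run in the loops of the first copy, their states are contracted by the
metric, and a choice of external gauge does not remove those
contractions.  The external scalars are also needed.  Without them the
$k_i$ sum to zero and \eqn{Dual} has no solution.  Indeed no traceless
$T$ can then exist for general polarizations, since every term of an
$n$-gluon tree amplitude contains some $\pol_i\cdot\pol_j$.

In summary, we have proved the loop-level duality between color and
kinematics for a class of gauge-theory amplitudes with arbitrarily many
loops, gluons and scalars, in any dimension.  A single tensor,
independent of the loop order, turns the Feynman diagrams into
duality-satisfying ones.  Through the double copy it gives the coupling
of any number of gravitons to a gauge theory at all orders in the gauge
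coupling.  The next case to consider is a single internal gluon in the
first copy, which would give the first correction from virtual
gravitons.

\end{document}
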